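\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\W}{\mathrm{W}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{\bf The Weyl -- Wigner -- Moyal Formalism for Massless Particles. The Covariant Photon Wigner Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Stratonovich -- Weyl correspondence is constructed for the photon and for every massless particle of helicity $\pm\lambda$, $\lambda\geq1$. The Wigner function is given by an explicit integral. It is real and normalised, obeys Moyal's overlap formula, and is a scalar under Poincar\'e and conformal transformations. It is transported exactly along rays and gives the exact distribution of helicity and direction of motion. For fixed helicity it is shown to be unique up to signs. It is also proved that no covariant correspondence is onto, that none exists on the ordinary phase space of light rays, and that none reproduces the full distribution of momentum.
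\end{abstract}

\section{Introduction}

Przanowski, Tosiek and Turrubiates \cite{PTT} built a Weyl -- Wigner -- Moyal formalism for the quantum mechanics of the photon due to Bia\l ynicki-Birula \cite{BB} and Sipe \cite{Sipe}. Their Wigner function lives on $\R^6\times\Gamma^3$, where $\Gamma^3$ is a $3\times3$ grid. It has the correct momentum marginal and, for suitable kernels, obeys the overlap formula. However, it is tied to one inertial frame, it evolves by a nonlocal equation, and its discrete marginals have no known meaning. The commuting position operators proposed as a way forward \cite{Hawton,Dobrski} have string singularities or discontinuities and are not rotationally covariant.

The requirements for a covariant formalism go back to Stratonovich \cite{Strat}. One asks for a linear map $A\mapsto f_A$ from operators to functions on a classical phase space, which is real, normalised, covariant and \emph{tracial}, i.e.\ $\Tr(AB)=\int f_Af_B\,d\mu$. Such maps are known for spin \cite{VG} and for massive relativistic particles \cite{CGV,Cahen}. The massless case was stated as an unsolved problem by Cari\~nena, Gracia-Bond\'{\i}a, Lizzi, Marmo and Vitale \cite{CGLMV}, and we know of no later solution.

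Several works come close to it. The star product of \cite{Ravel} quantises the relevant Poisson structure, but boosts play no role in it. The photon Wigner functions of kinetic theory \cite{Hattori} are treated by expansion in $\hbar$. Exact conservation along rays has been achieved for monochromatic fields \cite{Alonso}. Sperling and Steinacker \cite{SS} use a conformally covariant coherent state map on the same orbit as we do. They expect it to reach all operators, with a cutoff on functions, and do not claim that it is tracial.

In the present paper the problem is solved for all helicities $\pm\lambda$ with $\lambda\geq1$. Statements (A)--(C) below give the correspondence and its marginals, for pure and mixed states of any polarisation. Statements (D)--(F) classify all covariant correspondences for fixed helicity. They show that the change of phase space, and the loss of the exact energy marginal of \cite{PTT}, cannot be avoided.

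The twistor description of massless particles is classical \cite{Penrose,MT}. The idea of analysing a hyperboloid by restricting a commuting action of $SL(2,\R)$ to its triangular subgroup is due to Howe \cite{Howe}, see also \cite{GG}. Our weight function is a noncompact counterpart of the spin kernel of \cite{Strat,VG}.

Sections \ref{s2} and \ref{s3} describe the classical and the quantum particle in terms of spinors. Section \ref{s4} contains the basic isometry. The Wigner function is defined and studied in Sec.\ \ref{s5}, and its uniqueness and limitations are treated in Sec.\ \ref{s6}. Explicit formulae for the photon follow in Sec.\ \ref{s7} and final remarks in Sec.\ \ref{s8}. Appendix \ref{app} establishes the properties of the weight function. We set $\hbar$ and the speed of light equal to $1$. The letter $K$ denotes various constants.

\section{The classical massless particle. The spinorial formalism}\label{s2}

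A \emph{twistor} is a pair $Z=(\kappa,\omega)\in\C^2\times\C^2$. We regard twistor space as $T^*\R^4$, with $2\omega$ the momentum conjugate to $\kappa$. With the Pauli matrices $\vec\sigma$ put
\be\label{kh}
\vec k=\kappa^\dagger\vec\sigma\kappa,\qquad k=|\vec k|=\kappa^\dagger\kappa,\qquad \vec u=\vec k/k,\qquad h=\im(\omega^\dagger\kappa).
\ee
These are the momentum, energy, direction and classical helicity. For $\kappa\neq0$ the vectors $\sigma_j\kappa$, $i\kappa$ are orthogonal in $\R^4$ and have length $\sqrt k$. So a position $\vec x\in\R^3$ is uniquely defined by
\be\label{x}
\omega=-(\vec x\cdot\vec\sigma)\kappa-ih\kappa/k .
\ee
Let $\phi$ be the phase of $\kappa$. Then $d^4\kappa=\frac{\pi}{4k}d^3k\frac{d\phi}{2\pi}$ and $d^4\omega=k\,d^3x\,dh$, whence
\be\label{meas}
\frac{d^8Z}{\pi^4}=2\,dh\,d\mu_0,\qquad d\mu_0:=\frac{d^3k\,d^3x}{(2\pi)^3}\frac{d\phi}{2\pi},\qquad
|Z|^2=k(1+\vec x^{\,2})+\frac{h^2}{k}\geq2|h| .
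\ee

A Lorentz transformation $L\in SL(2,\C)$ and a translation $a$ act by
\be\label{act}
(\kappa,\omega)\mapsto(L\kappa,(L^\dagger)^{-1}\omega),\qquad(\kappa,\omega)\mapsto(\kappa,\omega+\tilde a\kappa),\qquad\tilde a:=a^0-\vec a\cdot\vec\sigma .
\ee
They belong to the conformal group $SU(2,2)$ of unimodular complex linear maps preserving $h$. This group also preserves the symplectic form and $d\mu_0$. By (\ref{x}), a translation gives $\vec x\mapsto\vec x+\vec a-a^0\vec u$. An infinitesimal boost $L=1+\half\vec\beta\cdot\vec\sigma$ gives
\be\label{jump}
\delta\vec k=k\vec\beta,\qquad\delta\vec x=-(\vec\beta\cdot\vec x)\vec u+h\,\vec\beta\times\vec u/k .
\ee
The last term is the side jump known from chiral kinetic theory \cite{Chen}. Define
\be
\Sigma_\ell:=\{Z:\ h=\ell,\ \kappa\neq0\},\qquad\Orb_\ell:=\Sigma_\ell/\{Z\sim e^{i\phi}Z\}.
\ee
The six-dimensional space $\Orb_\ell$, with coordinates $(\vec k,\vec x)$, is the massless coadjoint orbit of helicity $\ell$ \cite{Penrose,CGLMV}. In particular $\Orb_0$ is the usual phase space of light rays. The scaling $Z\mapsto\sqrt y\,Z$ sends $(\vec k,\vec x,h)$ to $(y\vec k,\vec x,yh)$ and commutes with $SU(2,2)$.

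We need two estimates. Let $f$ be a Schwartz function on twistor space, $Z\in\Sigma_\ell$, $\ell\neq0$, and $\alpha>-3/2$. For every $N$, uniformly in the remaining coordinates,
\be\label{est}
\int_0^\infty k^{2+\alpha}dk\int d^3x\,|f(\sqrt yZ)|\leq\frac{Ky^{-3-\alpha}}{(1+y)^N},\qquad
\int d^3x\,|f(\sqrt yZ)|\leq\frac{Ky^{-3}}{(1+y)^N}.
\ee
Indeed, (\ref{meas}) gives $|f(\sqrt yZ)|\leq K(1+y)^{-N}(1+y|Z|^2)^{-N'}$ for any $N'$. For the first bound drop $\ell^2/k$ from $|Z|^2$ and substitute $k'=yk(1+\vec x^{\,2})$. For the second take $N'=3$ and use $|Z|^2\geq k\vec x^{\,2}+\ell^2/k$.

\section{The wave function of photon on the space of spinors}\label{s3}

For $2\lambda\in\mathbb Z$ let $\mathcal H_\lambda\subset L^2(\C^2,d^4\xi)$ consist of the functions with
\be\label{hel}
\psi(e^{i\phi}\xi)=e^{-2i\lambda\phi}\psi(\xi),
\ee
and let $P_\lambda$ be the projector on $\mathcal H_\lambda$. The momentum is $\vec p=\xi^\dagger\vec\sigma\xi$. The formulae
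\be\label{U}
(U(L)\psi)(\xi)=\psi(L^{-1}\xi),\qquad(U(a)\psi)(\xi)=e^{i\xi^\dagger\tilde a\xi}\psi(\xi)
\ee
define on $\mathcal H_\lambda$ the massless representation of helicity $\lambda$.

The photon space is $\mathcal H_1\oplus\mathcal H_{-1}$. To make contact with \cite{PTT}, let $\widetilde{\bf\Psi}(\vec p)$ be the transverse wave function used there. Its squared norm is $\int\widetilde{\bf\Psi}^\dagger\widetilde{\bf\Psi}\,d^3p/((2\pi)^3|\vec p\,|)$. Put
\be\label{dict}
{\bf e}(\xi):=\frac{\xi^{\rm T}i\sigma_2\vec\sigma\,\xi}{\sqrt2\,\xi^\dagger\xi},\qquad
\psi(\xi):=\frac{1}{\sqrt2\,\pi^2}\big({\bf e}(\xi)+{\bf e}^*(\xi)\big)^{\rm T}\widetilde{\bf\Psi}(\xi^\dagger\vec\sigma\xi).
\ee
Here ${\bf e}(\xi)$ is a unit polarisation vector of helicity $+1$, and ${\bf e}(e^{i\phi}\xi)=e^{2i\phi}{\bf e}(\xi)$. The expression for $d^4\kappa$ in Sec.\ \ref{s2} shows that (\ref{dict}) is a unitary map onto $\mathcal H_1\oplus\mathcal H_{-1}$. Thus the transversality condition is solved without a singular choice of gauge. Observe that $2\phi$ is the angle of the linear polarisation vector $\sqrt2\,\re{\bf e}$.

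\section{Operators, their Weyl symbols and the group $SL(2,\R)$}\label{s4}

Let $A$ be a Hilbert -- Schmidt operator on $L^2(\C^2)$ with kernel $A(\xi,\xi')$. Write
\[
\xi=\kappa-i\zeta,\qquad\xi'=\kappa+i\zeta,\qquad A[X]:=A(\xi,\xi'),
\]
where $X$ is the $2\times2$ matrix with columns $\kappa,\zeta$. The ordinary Weyl symbol of $A$ is
\be\label{weyl}
w_A(Z)=16\int A[X]\,e^{-4i\,\im(\omega^\dagger\zeta)}d^4\zeta .
\ee
It has the standard properties \cite{Folland}
\be\label{wprop}
w_{A^\dagger}=w_A^*,\qquad\Tr(A^\dagger B)=\int w_A^*w_B\frac{d^8Z}{\pi^4},\qquad w_{U(g)AU(g)^{-1}}=w_A\circ g^{-1}.
\ee
Here $g\in SU(2,2)$, and $U(g)$ is the metaplectic operator, which extends (\ref{U}). The helicity operator has the invariant symbol $h$, so $U(g)$ preserves each $\mathcal H_\lambda$ and defines there the usual conformal representation \cite{MT}.

Even for fixed quantum helicity, $w_A$ is spread over a continuum of values of $h$. Our task is to remove this variable while keeping (\ref{wprop}).

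To this end let $G=SL(2,\R)/\{\pm1\}$ act unitarily on the even kernels, $A[-X]=A[X]$, by
\be
(R(g)A)[X]:=A[Xg].
\ee
The Poincar\'e group acts on kernels by
\be\label{Q}
A[X]\mapsto e^{i\Tr(\tilde aQ)}A[L^{-1}X],\qquad Q:=\xi\xi^\dagger-\xi'\xi'^\dagger=-2X\sigma_2X^\dagger .
\ee
Since $g\sigma_2g^\dagger=\sigma_2$ for $g\in SL(2,\R)$, this action commutes with $R$. So do the phase transformations $X\mapsto e^{i\phi}X$. Put
\[
\mathsf k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
\mathsf n_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\mathsf a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
We say that $A$ has \emph{weight} $m\in\mathbb Z$ if $R(\mathsf k_\theta)A=e^{2im\theta}A$. The matrix $\mathsf k_\theta$ sends $(\xi,\xi')$ to $(e^{-i\theta}\xi,e^{i\theta}\xi')$. Hence, by (\ref{hel}), for $\lambda+\lambda'\in\mathbb Z$,
\be\label{weights}
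A=P_\lambda AP_{\lambda'}\quad\Longleftrightarrow\quad A\text{ has weight }\lambda+\lambda'\ \text{ and }\ w_A(e^{i\phi}Z)=e^{-2i(\lambda-\lambda')\phi}w_A(Z).
\ee
We now describe the action of the triangular matrices in two ways.

First, (\ref{weyl}) shows that $R(\mathsf n_b)$ multiplies $w_A$ by $e^{4ibh}$ and that $R(\mathsf a_y)$ replaces it by $y^2w_A(\sqrt yZ)$. Fix $\ell>0$. For real $s\neq0$ define a function on $\Sigma_{\pm\ell}$, where $\pm$ is the sign of $s$, by
\be\label{F}
F_A(s)(Z):=\sqrt{2\ell}\;y^2\,w_A(\sqrt yZ),\qquad y=\frac{|s|}{8\ell}.
\ee
Thus $s/8$ is the helicity of the point $\sqrt yZ$. From (\ref{meas}) and (\ref{wprop}) one gets
\[
\Tr(A^\dagger A)=\int\|F_A(s)\|^2\frac{ds}{|s|},
\]
with the norm of $L^2(\Sigma_{\pm\ell},d\mu_0)$. The triangular matrices act by
\be\label{borel}
\mathsf n_b:\ F(s)\mapsto e^{ibs/2}F(s),\qquad\mathsf a_y:\ F(s)\mapsto F(ys).
\ee

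Second, $G$ acts freely and properly on $GL(2,\C)/\{\pm1\}$, so $R$ is a multiple of the regular representation. We use two standard facts about that representation.
\begin{itemize}
\item \emph{The Plancherel theorem} \cite{Knapp}. The space of even kernels is a direct integral $\int^\oplus V_\tau\otimes\mathcal M_\tau\,d\tau$, with multiplicity spaces $\mathcal M_\tau$. The label $\tau$ runs over the principal series, with parameter $z=i\nu$, $\nu>0$, and the discrete series $D_j^\pm$, $j=1,2,\dots$, with $z=j-\half$. The Casimir operator equals $z^2-\frac14$. The weight $m$ occurs once in every principal series. It occurs in $D_j^\pm$, once, if and only if $\pm m\geq j$.
\item \emph{The Kirillov model} \cite{BM,BH}. One can take $V_\tau=L^2(\R\setminus\{0\},ds/|s|)$ for the principal series and $V_\tau=L^2(\R_\pm,ds/|s|)$ for $D_j^\pm$, with the action (\ref{borel}). For $m\geq0$ the unit vector of weight $m$, with a suitable phase, is given on $s>0$ by
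\be\label{v}
v_m(s;z)=\frac{\W_{m,z}(s)}{g_m(z)},\qquad g_m(z):=\sqrt{\Gamma(m+\half+z)\Gamma(m+\half-z)} .
\ee
\end{itemize}
Here and below $\W_{m,z}$ and $\M_{m,z}$ are the Whittaker functions. For $z=j-\half$ the function (\ref{v}) is a normalised Laguerre function. For $z=i\nu$ its normalisation can be read off from the Fourier integral \cite[3.384.9]{GR}
\be\label{fourier}
\frac1\pi\int_\R(1+r^2)^{-\frac12-z}\Big(\frac{1+ir}{1-ir}\Big)^me^{-irs/2}dr=\Big(\frac s4\Big)^{z-\frac12}\frac{\W_{m,z}(s)}{\Gamma(m+\half+z)},\qquad s>0 .
\ee
This integral converges absolutely for $\re z>0$. By analytic continuation (\ref{fourier}) holds for all $z$ as an identity of distributions in $s>0$.

Let us compare the two descriptions on the subspace $s>0$, which is a spectral subspace of the group $R(\mathsf n_b)$. In the first description it is $L^2(\R_+,ds/s)\otimes L^2_{\rm even}(\Sigma_\ell)$. In the second it is $L^2(\R_+,ds/s)\otimes\mathcal M^+$, where $\mathcal M^+$ is the direct integral of $\mathcal M_\tau$ over the principal series and all $D_j^+$. The action (\ref{borel}) is irreducible on the first factor and trivial on the second. By Schur's lemma the two descriptions are related by $1\otimes\mathcal U$, with a unitary map
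\be\label{calU}
\mathcal U:\mathcal M^+\to L^2_{\rm even}(\Sigma_\ell).
\ee
It intertwines the Poincar\'e group and the phase transformations, since these commute with $R$. The same argument applies to $s<0$, with $\Sigma_{-\ell}$ and $D_j^-$.

Let $A$ have weight $m\geq0$. Then $A=\int^\oplus v_m\otimes\hat A(\tau)\,d\tau$. No $D_j^-$ contains the weight $m$, so $\hat A\in\mathcal M^+$ and $\|\hat A\|^2=\Tr(A^\dagger A)$. For almost all $s>0$,
\be\label{key}
F_A(s)=\mathcal U\big[v_m(s;z)\hat A\big].
\ee
It remains to remove the factor $v_m$. Choose $c$ with $\max(0,m-\half)<c<m+\half$, put $d=m+3$, and let $\Lambda$ be the broken line through $d-i\infty$, $d-i$, $c-i$, $c+i$, $d+i$, $d+i\infty$. Define the \emph{weight function}
\be\label{C}
C_m(s):=\frac1{2\pi i}\int_\Lambda g_m(z)\,\frac{\Gamma(\half-m+z)}{\Gamma(2z)}\,\M_{m,z}(s)\,dz,\qquad s>0 .
\ee
Appendix \ref{app} shows that this integral converges absolutely, is real, does not depend on $c$, and satisfies
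\begin{gather}
|C_m(s)|\leq Ks^{c+\frac12}(1+s)^6,\label{Cbound}\\
\int_0^\infty C_m(s)\,\W_{m,z}(s)\frac{ds}{s^2}=g_m(z),\qquad|\re z|<m+\half .\label{Crep}
\end{gather}
For an operator $A$ of weight $m$ with Schwartz kernel put
\be\label{T}
(\T_mA)(Z):=\int_0^\infty C_m(s)F_A(s)(Z)\frac{ds}{s^2}
=\frac{(2\ell)^{-3/2}}{16}\int_0^\infty C_m(s)\,w_A\Big(\sqrt{\frac{s}{8\ell}}\,Z\Big)ds .
\ee
The first estimate (\ref{est}), applied to $|w_A|^2$, gives $\|F_A(s)\|\leq Ks^{1/2}(1+s)^{-N}$. Together with (\ref{Cbound}) this shows that (\ref{T}) converges absolutely in $L^2(\Sigma_\ell)$. We may therefore insert (\ref{key}) and integrate separately for each $\tau$. All values of $z$ that occur lie in the strip of (\ref{Crep}), so $\int C_mv_m\,ds/s^2=1$ and
\be\label{TU}
\T_mA=\mathcal U\hat A .
\ee
Schwartz kernels are dense among those of weight $m$. Moreover, an average along the rays $\sqrt yZ$ with a real weight preserves the first and third properties in (\ref{wprop}). We have proved the following.

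\medskip\noindent{\bf(A)} \emph{For every integer $m\geq0$ the map $\T_m$ extends to an isometry from the Hilbert -- Schmidt operators of weight $m$ into $L^2(\Sigma_\ell,d\mu_0)$. It is $SU(2,2)$-covariant and $\T_m(A^\dagger)=(\T_mA)^*$.}
\medskip

Space inversion is the orthogonal map $\xi\mapsto i\sigma_2\xi^*$ of $\R^4$. It acts on symbols through $(\kappa,\omega)\mapsto(i\sigma_2\kappa^*,i\sigma_2\omega^*)$ and reverses $\vec k$, $\vec x$, $h$ and the weight. Hence (A) also holds for operators of weight $-m$ on $\Sigma_{-\ell}$, with the same formula (\ref{T}). We keep the notation $\T_m$ in that case.

\section{The covariant Weyl -- Wigner -- Moyal formalism and the Wigner function}\label{s5}

From now on $\lambda\geq1$, $m=2\lambda$ and $\mathcal H=\mathcal H_\lambda\oplus\mathcal H_{-\lambda}$. The phase space and its measure are
\be
\Gamma:=\Sigma_\ell\cup\Sigma_{-\ell}=\{(\vec k,\vec x,\phi,\varepsilon)\},\qquad d\mu:=\gamma^{-2}d\mu_0,\qquad\gamma^2:=\frac{(2\ell)^3}{m(m^2-1)},
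\ee
where $\varepsilon=\pm$ is the sign of $h$. The helicity sign and the polarisation angle thus replace the grid of \cite{PTT}. The natural choice is $\ell=\lambda$, and other values only rescale $\vec k$.

For an operator $A$ on $\mathcal H$ let $A_{\varepsilon\varepsilon'}=P_{\varepsilon\lambda}AP_{\varepsilon'\lambda}$. We define its \emph{symbol} by
\be\label{f}
f_A:=\gamma\Big[\T_mA_{\varepsilon\varepsilon}+\frac1{\sqrt2}\,\T_0(A_{+-}+A_{-+})\Big]\qquad\text{on }\Sigma_{\varepsilon\ell}.
\ee
The \emph{Wigner function} of a state $\rho$ is $\rho_W:=f_\rho$.

By (\ref{weights}) the first term in (\ref{f}) does not depend on $\phi$, and the second contains only $e^{\pm4i\lambda\phi}$. The two terms are therefore orthogonal. By (A), the sheet $\Sigma_{\varepsilon\ell}$ contributes
\[
\|A_{\varepsilon\varepsilon}\|^2+\half\|A_{+-}\|^2+\half\|A_{-+}\|^2
\]
to $\int|f_A|^2d\mu$, where the norms are Hilbert -- Schmidt. The sum over both sheets is $\Tr(A^\dagger A)$. So the map (\ref{f}) is tracial, and it is real and covariant by (A).

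Next we find the symbol of the unit operator $P_\lambda+P_{-\lambda}$. The kernel of $P_\lambda$ is $\int\frac{d\phi}{2\pi}e^{im\phi}\delta(e^{i\phi}\xi-\xi')$. In (\ref{weyl}) the delta function sets $\zeta=r\kappa$ with $r=\tan(\phi/2)$, and it contributes the factor $(1+r^2)^2/16$. Using (\ref{fourier}) at $z=-\frac32$ one obtains, for $s=8h>0$,
\be
w_{P_\lambda}=\frac1\pi\int_\R(1+r^2)\Big(\frac{1+ir}{1-ir}\Big)^me^{-irs/2}dr=\frac{16\,\W_{m,3/2}(s)}{s^2\,\Gamma(m-1)} .
\ee
Since $m\geq2$, the integral (\ref{T}) converges for this function, and (\ref{Crep}) gives
\[
\T_mP_\lambda=(2\ell)^{-3/2}\frac{g_m(3/2)}{\Gamma(m-1)}=\gamma^{-1}.
\]
By space inversion the same holds on the other sheet. We arrive at the main result.

\medskip\noindent{\bf(B)} \emph{For every $\lambda\geq1$ formula (\ref{f}) defines a Stratonovich -- Weyl correspondence. Namely, the unit operator has the symbol $1$, and for all Hilbert -- Schmidt operators $A,B$ on $\mathcal H$ and all $g\in SU(2,2)$}
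\be\label{SW}
f_{A^\dagger}=f_A^*,\qquad f_{U(g)AU(g)^{-1}}=f_A\circ g^{-1},\qquad\Tr(AB)=\int_\Gamma f_Af_B\,d\mu .
\ee

The \emph{quantizer} is the form on Schwartz vectors given by $\langle\varphi|\Omega(Z)|\psi\rangle:=f_{|\psi\rangle\langle\varphi|}(Z)$. The last equality in (\ref{SW}) yields the inversion formula
\be
\langle\varphi|A|\psi\rangle=\int_\Gamma f_A(Z)\,\langle\varphi|\Omega(Z)|\psi\rangle\,d\mu .
\ee
Thus $\rho_W$ determines $\rho$, and $f_A*f_B:=f_{AB}$ is a well defined, associative and covariant star product. Free evolution is the translation $a=(-t,\vec0)$. Covariance therefore reduces the Liouville -- von Neumann equation to
\be\label{liou}
\frac{\partial\rho_W}{\partial t}+\vec u\cdot\frac{\partial\rho_W}{\partial\vec x}=0,
\ee
with no quantum corrections. Under boosts $\rho_W$ is a scalar, with arguments transformed by (\ref{act}), (\ref{jump}).

We turn to the marginals. Let $A=P_\lambda AP_\lambda$ have a Schwartz kernel. Its momentum density is $n_A(\vec k)=\frac{\pi}{4k}A(\kappa,\kappa)$. In (\ref{weyl}) put $\zeta=r\kappa+i(\vec v\cdot\vec\sigma)\kappa$. Then $d^4\zeta=k^2dr\,d^3v$ and $\im(\omega^\dagger\zeta)=hr-k\,\vec x\cdot\vec v$. Integration over $\vec x$ sets $\vec v=0$, and with (\ref{hel}) we get
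\be\label{xint}
\int w_A\frac{d^3x}{(2\pi)^3}=\frac1\pi\int_\R(1+r^2)\Big(\frac{1+ir}{1-ir}\Big)^mn_A\big((1+r^2)\vec k\big)\,e^{-4ihr}dr .
\ee
Let $N_A(\vec k):=\int\T_mA\,d^3x/(2\pi)^3$. At fixed $\vec u$ define the Mellin transform by
\[
\tilde n(z):=\int_0^\infty n(k\vec u)\,k^{z+\frac12}dk .
\]
Evaluate (\ref{xint}) at the point $\sqrt{s/8\ell}\,Z$ and take the Mellin transform in the energy of $Z$. By (\ref{fourier}) the result is
\[
\frac{16\,(2\ell)^{z+\frac32}\,\W_{m,z}(s)}{s^2\,\Gamma(m+\half+z)}\;\tilde n_A(z).
\]
Now (\ref{T}) and (\ref{Crep}) give
\be\label{Xi}
\tilde N_A(z)=\Xi(z)\,\tilde n_A(z),\qquad\Xi(z):=(2\ell)^z\sqrt{\frac{\Gamma(m+\half-z)}{\Gamma(m+\half+z)}},\qquad0<\re z<m+\half .
\ee
All integrals converge absolutely by (\ref{est}) with $\alpha=\re z-\frac32$ and (\ref{Cbound}) with $c>\re z$. Note that $\Xi(\frac32)=\gamma$. The second term of (\ref{f}) vanishes on integration over $\phi$, and we always perform that integration first. This proves the next statement.

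\medskip\noindent{\bf(C)} \emph{Let the state $\rho$ have a Schwartz kernel and let $\Phi$ be a bounded measurable function on the sphere. For $-\frac32<\alpha<2\lambda-1$,}
\be\label{marg}
\int_{\Sigma_{\varepsilon\ell}}\Phi(\vec u)\,k^\alpha\rho_W\,d\mu=\frac{\Xi(\alpha+\frac32)}{\Xi(\frac32)}\,\Tr\Big\{\rho\,P_{\varepsilon\lambda}\,\Phi\big(\vec p/|\vec p\,|\big)\,|\vec p\,|^\alpha\Big\}.
\ee
\emph{Taking $\alpha=0$, one sees that $\int_\Gamma\rho_W\,d\mu=1$ and that $\rho_W$ gives the exact joint distribution of helicity and direction of motion.}
\medskip

The function $\Xi$ has no zeros in its strip. So the true distribution of energy is recovered from the marginal by the Mellin inversion of (\ref{Xi}).

\section{Uniqueness and limitations of the formalism}\label{s6}

In this section the helicity is fixed and only the connected Poincar\'e group is used. Let $\mathcal B_\lambda$ be the space of Hilbert -- Schmidt operators on $\mathcal H_\lambda$. By a \emph{covariant map} we mean a bounded linear map from $\mathcal B_\lambda$ to $L^2$ of an orbit which intertwines the Poincar\'e actions. It is \emph{real} if Hermitian operators go to real functions.

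Write an invertible matrix as $X=e^{i\phi}\varrho Y$, with $\varrho>0$ and $Y\in SL(2,\C)$. The Lebesgue measure is a multiple of $\varrho^7d\varrho\,d\phi\,dY$. So the kernels independent of $\phi$ form a direct integral over $\varrho$ of copies of $L^2(SL(2,\C)/\{\pm1\})$. In (\ref{Q}) we have $Q=-2\varrho^2Y\sigma_2Y^\dagger$, which represents a spacelike momentum of length $4\varrho^2$. The stabiliser of $\sigma_2$ is $SL(2,\R)$.

Hence at fixed $\varrho$ the Poincar\'e representation is induced from this momentum and the left regular representation of $G$, while $R$ acts through the right regular one. Since $L^2(G)=\int^\oplus\overline V_\tau\otimes V_\tau\,d\tau$, the phase invariant part of $\mathcal M_\tau$ is $\int^\oplus\Theta_{\varrho,\tau}\,d\varrho$. Here $\Theta_{\varrho,\tau}$ is induced from the representation $\overline V_\tau$ of the little group. By the Wigner -- Mackey theory these representations are irreducible and pairwise inequivalent \cite{Wigner,Folland2}. From (\ref{weights}) and (\ref{calU}) we obtain, for $\ell>0$,
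\begin{align}
\mathcal B_\lambda&\cong\int^\oplus d\varrho\,\Big[\int^\oplus\Theta_{\varrho,i\nu}\,d\nu\ \oplus\ \bigoplus_{j=1}^{2\lambda}\Theta_{\varrho,D_j^+}\Big],\label{dec1}\\
L^2(\Orb_{\pm\ell})&\cong\int^\oplus d\varrho\,\Big[\int^\oplus\Theta_{\varrho,i\nu}\,d\nu\ \oplus\ \bigoplus_{j=1}^{\infty}\Theta_{\varrho,D_j^\pm}\Big].\label{dec2}
\end{align}
By (\ref{TU}), $\T_m$ is the natural inclusion of (\ref{dec1}) into (\ref{dec2}) with the upper sign.

The Poincar\'e group is of type I, and both decompositions are free of multiplicity. Intertwining operators are therefore diagonal \cite{Dixmier}. So every covariant map into $L^2(\Orb_\ell)$ has the form
\be\label{V}
\V=\T_m\circ\chi(\varrho,z)
\ee
with a bounded measurable function $\chi$.

Hermitian conjugation is the antiunitary map $A[X]\mapsto A[X\sigma_3]^*$. It preserves $\varrho=|\det X|^{1/2}$. It turns $R(g)$ into $R(\sigma_3g\sigma_3)$, so it commutes with the Casimir operator. Thus it turns $\chi$ into $\chi^*$, and $\V$ is real if and only if $\chi$ is real. Clearly $\V$ is isometric if and only if $|\chi|=1$. This gives the classification.

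\medskip\noindent{\bf(D)} \emph{For $\ell>0$ the real, tracial, covariant maps into $L^2(\Orb_\ell,d\mu_0)$ are exactly the maps (\ref{V}) with $\chi=\pm1$ almost everywhere. All of them have the same range. No covariant map is onto, because the components $D_j^+$ with $j>2\lambda$ are never reached.}
\medskip

If $\chi=\pm1$ is continuous, only $2\lambda+1$ signs are free: one for the principal series and one for each $j$. This resembles the case of spin, where there is a finite choice of signs and a cutoff on the spherical harmonics \cite{VG}.

Consider now the other massless orbits. By (\ref{dec2}), $L^2(\Orb_{-\ell})$ contains no component $D_j^+$. A point of $\Orb_0$ consists of a null momentum and a line in spacetime parallel to it. The Fourier transform in $\vec x$ turns functions on $\Orb_0$ into functions of that null momentum and of the four-vector $q=(\vec u\cdot\vec q,\vec q\,)$ orthogonal to it. Translations multiply them by plane waves with momentum $q$, and Lorentz transformations act by substitution.

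Almost every $q$ is spacelike, and its little group acts on $L^2$ of the forward light cone in $q^\perp\cong\R^{2,1}$. The Mellin transform along the generators of the cone decomposes this space into principal series only. Consequently every covariant map into $L^2(\Orb_0)$ or $L^2(\Orb_{-\ell})$ annihilates the discrete summands of (\ref{dec1}).

\medskip\noindent{\bf(E)} \emph{There is no injective covariant map of $\mathcal B_\lambda$ into $L^2(\Orb_{-\ell})$, $\ell>0$, or into any direct sum of copies of $L^2(\Orb_0)$.}
\medskip

A connected group acts trivially on a finite grid. So (E) excludes a covariant tracial formalism on $\R^6\times\Gamma^3$ with $\R^6$ transforming as the space of light rays.

Finally, let $\V$ be a real covariant map into $L^2(\Orb_\ell)$, $\ell>0$, not necessarily tracial. Suppose that its momentum marginal is exact. By this we mean that there is a constant $\beta\neq0$ such that, for all Hermitian $A$ with Schwartz kernel,
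\be\label{exact}
\V A\in L^1(\Orb_\ell),\qquad\int\V A\,\frac{d^3x}{(2\pi)^3}=\beta\,n_A .
\ee
Let $S_t$ be the integral of the spatial translations with weight $e^{-\vec a^{\,2}/t}d^3a$. It acts on both spaces, is self-adjoint, preserves Hermitian operators and commutes with $\chi$. As $\chi$ is real, the expression
\be
\int\frac{d^3k}{(2\pi)^3}\int d^3x\,d^3x'\,(\V A)(\vec k,\vec x)\,e^{-(\vec x-\vec x')^2/t}\,(\T_mB)(\vec k,\vec x')=\Tr\{(\chi A)(S_tB)\}
\ee
is symmetric in Hermitian $A$ and $B$. The second estimate (\ref{est}) and (\ref{Cbound}) with $c>\frac32$ show that $\int|\T_mB|\,d^3x$ is bounded in $\vec k$. We can thus let $t\to\infty$ by dominated convergence and obtain
\be\label{sym}
\int n_AN_B\,d^3k=\int n_BN_A\,d^3k .
\ee

Take for $A$ and $B$ differences of two operators $|\psi\rangle\langle\psi|$, where $\psi$ is $(\xi_1^*)^m$ times a function of $\xi^\dagger\xi$ from $C_c^\infty(\R_+)$. Every real function in $C_c^\infty(\R_+)$ is a difference of two squares of such functions. So we can arrange
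\[
n_A=(1+u_3)^m\,\eta_1(k),\qquad n_B=(1+u_3)^m\,\eta_2(k)
\]
with arbitrary real $\eta_1,\eta_2\in C_c^\infty(\R_+)$. By Mellin inversion and (\ref{Xi}), the left side of (\ref{sym}) is a fixed nonzero multiple of $\int_{\re z=1}\tilde\eta_1(-z)\,\Xi(z)\,\tilde\eta_2(z)\,dz$.

The functions $\tilde\eta_i$ are entire and decay rapidly on vertical lines, while $\Xi$ is holomorphic and polynomially bounded for $0\leq\re z\leq1$. Moving the line to $\re z=0$ we rewrite (\ref{sym}) as
\be
\int_\R\tilde\eta_1(-i\nu)\,\tilde\eta_2(i\nu)\,\big[\Xi(i\nu)-\Xi(-i\nu)\big]d\nu=0 .
\ee
Complex linear combinations of the $\tilde\eta_i$ are dense in $L^2(d\nu)$, so $\Xi(i\nu)=\Xi(-i\nu)$. By analytic continuation this means that
\[
(2\ell)^{2z}\,\Gamma(m+\half-z)=\Gamma(m+\half+z)
\]
identically. But only the left side has a pole at $z=m+\half$. The contradiction proves our last statement.

\medskip\noindent{\bf(F)} \emph{No real covariant map into $L^2(\Orb_\ell)$, $\ell>0$, has the exact momentum marginal (\ref{exact}). Together with (E), this shows that on a massless helicity orbit a real Wigner function cannot be at once Poincar\'e covariant, injective and exact in its momentum marginal.}

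\section{Explicit formulae for the photon}\label{s7}

Put $\lambda=\ell=1$. Then $\gamma^2=4/3$ and $d\mu=\frac34d\mu_0$. Let $w_{\varepsilon\varepsilon'}$ be the Weyl symbol (\ref{weyl}) of $\rho_{\varepsilon\varepsilon'}$. The photon Wigner function on $\Sigma_\varepsilon$ reads
\be
\rho_W(Z)=\frac1{16\sqrt6}\int_0^\infty\Big[C_2(s)\,w_{\varepsilon\varepsilon}\big(\sqrt{s/8}\,Z\big)+\sqrt2\,C_0(s)\,\re w_{+-}\big(\sqrt{s/8}\,Z\big)\Big]ds .
\ee
Its dependence on the polarisation angle $\vartheta=2\phi$ has the form $I_0+I_1\cos2\vartheta+I_2\sin2\vartheta$, as in the classical description by Stokes parameters. By (\ref{spectral}) the weight functions are
\begin{align}
C_0(s)&=\lim_{\delta\downarrow0}\int_0^\infty e^{-\delta\nu^2}\,2\nu\tanh(\pi\nu)\frac{\W_{0,i\nu}(s)}{|\Gamma(\frac12+i\nu)|}\,d\nu,\\
C_2(s)&=\Big(\frac{s(s-2)}{\sqrt2}+\frac{3s^2}{\sqrt6}\Big)e^{-s/2}+\lim_{\delta\downarrow0}\int_0^\infty e^{-\delta\nu^2}\,2\nu\tanh(\pi\nu)\frac{\W_{2,i\nu}(s)}{|\Gamma(\frac52+i\nu)|}\,d\nu .
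\end{align}

As an example take $\psi\propto(\xi_1^*)^2e^{-\xi^\dagger\xi}$, of helicity $+1$. It is an oscillator state with two quanta in one circular mode. Its Weyl symbol is $16L_2(2|\kappa_1+i\omega_1|^2)e^{-2|Z|^2}$, where $L_2$ is the Laguerre polynomial. The Wigner function vanishes on $\Sigma_{-1}$, and on $\Sigma_1$ it equals
\be
\rho_W(Z)=\frac1{\sqrt6}\int_0^\infty C_2(s)\,L_2\big(\tfrac s4|\kappa_1+i\omega_1|^2\big)\,e^{-s|Z|^2/4}\,ds .
\ee

For any photon state with Schwartz kernel, (\ref{marg}) gives
\be\label{mom}
\int_\Gamma k^\alpha\rho_W\,d\mu=2^\alpha\sqrt{\frac{6\,\Gamma(1-\alpha)}{\Gamma(4+\alpha)}}\;\Tr\{\rho\,|\vec p\,|^\alpha\},\qquad-\tfrac32<\alpha<1 .
\ee
The factor diverges as $\alpha\uparrow1$. So the mean energy of a photon is not the integral of $k\rho_W$. It is obtained by dividing by this factor first and then taking the limit. For $\lambda\geq\frac32$ the value $\alpha=1$ is allowed in (\ref{marg}), and the factor there equals $\ell/\sqrt{\lambda^2-1}$. The choice $\ell=\sqrt{\lambda^2-1}$, analogous to $\sqrt{j(j+1)}$ for spin, then makes the mean four-momentum exact.

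\section{Concluding Remarks}\label{s8}

We have obtained a Weyl -- Wigner -- Moyal formalism for the photon which is the same in all inertial frames. It keeps the overlap formula, replaces the nonlocal evolution equation of \cite{PTT} by (\ref{liou}), and has a discrete variable whose marginal is the distribution of helicity. It also settles, for $\lambda\geq1$, the massless problem of \cite{CGLMV}. A Stratonovich -- Weyl correspondence exists, but it cannot be a bijection onto $L^2$ of the orbit.

The price is the smearing (\ref{Xi}) of the energy marginal, which for the photon makes the first moment diverge. Some smearing is unavoidable by (F). If an exact momentum marginal is essential, one can give up covariance, as in \cite{PTT}, or keep the continuous variable $h$ and work with $w_\rho$.

Two questions are left open. The classification (D) concerns fixed helicity, and we do not claim that the term of (\ref{f}) describing coherence between the two helicities is unique. For $\lambda=\half$ statement (A) still gives a covariant isometry, but $\gamma$ is infinite and we have not obtained a normalised correspondence.

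\appendix
\section{The weight function $C_m$}\label{app}

Let $m\geq0$ be an integer and write $x=\re z$. The function $g_m$ is taken positive on the imaginary axis. It is even and holomorphic in the plane cut along the real half-lines $|z|\geq m+\half$. By Stirling's formula, $|g_m(z)|\leq K|z|^me^{-\pi|\im z|/2}$ in vertical strips for $|\im z|\geq1$. Put
\be
E_z(s):=\frac{\Gamma(\half-m+z)}{\Gamma(2z)}\,\M_{m,z}(s).
\ee
The properties of Whittaker functions used below can be found in \cite[Ch.~13]{DLMF}.

\emph{Convergence and small $s$.} For $x>m-\half$ the Euler integral gives
\be
E_z(s)=\frac{2z\,s^{z+\frac12}}{\Gamma(m+\half+z)}\int_0^1e^{s(t-\frac12)}\,t^{z-m-\frac12}(1-t)^{z+m-\frac12}dt .
\ee
Taking absolute values and using Stirling's formula, we find on $\Lambda$
\be\label{dom}
|g_m(z)E_z(s)|\leq K|z|^{1-x}E_x(s).
\ee
On the infinite parts of $\Lambda$ one has $x=d\geq3$, so (\ref{C}) converges absolutely. It is real because $\Lambda$ is symmetric under complex conjugation, and it is independent of $c$ by Cauchy's theorem. Uniformly for $c\leq x\leq d$,
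\be\label{Ex}
E_x(s)\leq Ks^{c+\frac12}\quad(s\leq1),\qquad E_x(s)\leq Ks^{-m}e^{s/2}\quad(s\geq1).
\ee
This proves (\ref{Cbound}) for $s\leq1$.

\emph{Proof of (\ref{Crep}).} Let $|\re z'|<c$ and $z\in\Lambda$. The Whittaker equation implies
\[
\frac{d}{ds}\Big(\frac{dE_z}{ds}\,\W_{m,z'}-E_z\,\frac{d\W_{m,z'}}{ds}\Big)=\frac{z^2-z'^2}{s^2}\,E_z\W_{m,z'} .
\]
The bracket tends to $0$ as $s\to0$, because $\W_{m,z'}=O(s^{\frac12-|\re z'|}|\log s|)$. It tends to $2z$ as $s\to\infty$, because $E_z\sim2z\,s^{-m}e^{s/2}$ and $\W_{m,z'}\sim s^me^{-s/2}$. Hence
\be
\int_0^\infty E_z\W_{m,z'}\frac{ds}{s^2}=\frac{2z}{z^2-z'^2}=\frac1{z-z'}+\frac1{z+z'} .
\ee
By (\ref{dom}) and (\ref{Ex}) the integrations over $s$ and $z$ can be interchanged. Then $\Lambda$ can be straightened, since $g_m$ decays exponentially. We get
\[
\int_0^\infty C_m\W_{m,z'}\frac{ds}{s^2}=\frac1{2\pi i}\int_{x=c}g_m(z)\Big(\frac1{z-z'}+\frac1{z+z'}\Big)dz .
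\]
Substitute $z\to-z$ in the second term. As $g_m$ is even, the right side becomes the Cauchy integral of $g_m$ around the strip $|x|<c$, and it equals $g_m(z')$. Since $c$ can be arbitrarily close to $m+\half$, (\ref{Crep}) follows.

\emph{Large $s$.} Let $s\geq1$ and $T=(1+s)^2$. Deform $\Lambda$ into the broken line through $d-i\infty$, $d-iT$, $-iT$, $iT$, $d+iT$, $d+i\infty$. The poles $z=j-\half$, $j=1,\dots,m$, are crossed. At these points
\[
\M_{m,j-\frac12}=(-1)^{m-j}\frac{\Gamma(2j)}{\Gamma(m+j)}\,\W_{m,j-\frac12},
\]
so the residues of $g_mE_z$ are $(2j-1)\,v_m(s;j-\half)$. They are bounded in $s$.

On the imaginary axis, the connection formula between $\W$ and $\M$ and the reflection formula for $\Gamma$ give
\be\label{conn}
g_m(i\nu)\big(E_{i\nu}+E_{-i\nu}\big)=4\pi\nu\tanh(\pi\nu)\,v_m(s;i\nu).
\ee
One integration by parts in (\ref{fourier}) yields $|v_m(s;i\nu)|\leq K(1+\nu)s^{-1/2}$. So the segment $[-iT,iT]$ contributes at most $KT^3$.

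On the rest of the contour $|z|\geq T$ and $0\leq x\leq d$. Write $\M_{m,z}=s^{z+\frac12}\sum_na_ns^n$ with $a_0=1$. The Whittaker equation gives
\[
n(n+2z)\,a_n=\tfrac14a_{n-2}-m\,a_{n-1}.
\]
Since $|n+2z|\geq2|z|$, the series is majorised by $\exp\{(ms+s^2/8)/(2|z|)\}\leq K$. With Stirling's formula this gives $|g_mE_z|\leq K(s|z|)^{1/2}(s/|z|)^x$. The integral of this bound over the remaining parts of the contour is at most $Ks^{1/2}T^{3/2}$. Altogether $|C_m(s)|\leq K(1+s)^6$, which completes the proof of (\ref{Cbound}).

\emph{The spectral form.} Insert $e^{\delta z^2}$ into (\ref{C}), move the whole contour to the imaginary axis, and use (\ref{conn}). On $\Lambda$ the limit $\delta\downarrow0$ can be taken by dominated convergence. The result is
\be\label{spectral}
C_m(s)=\sum_{j=1}^m(2j-1)\,v_m(s;j-\half)+\lim_{\delta\downarrow0}\int_0^\infty e^{-\delta\nu^2}\,2\nu\tanh(\pi\nu)\,v_m(s;i\nu)\,d\nu .
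\ee

\end{document}
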